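\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C_\omega}
\newcommand{\A}{\mathcal A_{\omega,c}}
\newcommand{\E}{\mathcal E}
\newcommand{\Oc}{\mathcal O_c(\mathcal C_\omega)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal torsion domains in cylinders]{A short proof of the existence of\\ optimal torsion domains in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caldiroli, Iacopetti and Pacella proved that, in an infinite Lipschitz cylinder and for every prescribed volume, the relative torsional energy is minimized by a bounded, connected open set. We give a short self-contained proof. One inequality, obtained by stretching along the axis, is applied to four explicit comparison functions, and these yield existence, boundedness, openness and connectedness in turn. The proof needs no symmetrization, $\gamma$-convergence, concentration-compactness alternative or free boundary regularity.
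\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$ and a bounded Lipschitz domain $\omega\subset\R^{N-1}$, and write $x=(x',x_N)$ for the points of the cylinder $\Co:=\omega\times\R$. The relative torsion problem for a set $\Omega\subset\Co$ is
\begin{equation}\label{eq:torsion}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega\cap\Co,\\
\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Omega\cap\partial\Co.
\end{cases}
\end{equation}
When $\Omega$ is quasi-open and has finite measure, its weak solution $u_\Omega$ is found by minimizing
\[
J(v):=\frac12\int_{\Co}|\nabla v|^2\,dx-\int_{\Co}v\,dx
\quad\text{over}\quad
H^1_0(\Omega;\Co):=\{v\in H^1(\Co);\ v=0\text{ q.e. in }\Co\setminus\Omega\}.
\]
The minimum value $\E(\Omega;\Co)$ is the \emph{torsional energy} of $\Omega$. Given $c>0$, we are concerned with the shape optimization problem
\[
\Oc:=\inf_{\Omega\in\A}\E(\Omega;\Co),
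\qquad
\A:=\{\Omega\subset\Co;\ \Omega\text{ quasi-open},\ |\Omega|\le c\}.
\]
Our purpose is to give an elementary proof of the following result of Caldiroli, Iacopetti and Pacella \cite[Theorem 1.1]{CIP}.

\begin{theorem}\label{T:main}
For every bounded Lipschitz domain $\omega\subset\R^{N-1}$ and every $c>0$, the infimum $\Oc$ is attained by a bounded, connected open set $\Omega^*$ with $|\Omega^*|=c$. Every minimizer in $\A$ coincides with such a set, up to a set of zero capacity.
\end{theorem}

Sets of zero capacity must be allowed in the last assertion, since they do not affect $H^1_0(\Omega;\Co)$.

The proof in \cite{CIP}, which builds on the treatment of cones in \cite{IPW}, uses a different theory for each conclusion. Existence comes from $\gamma$-approximation by open sets, Steiner symmetrization and the concentration-compactness principle \cite{Lions}. Boundedness comes from Bucur's theorem on shape subsolutions \cite{Bucur}, and openness from a Lipschitz estimate for $u_{\Omega^*}$. Connectedness is derived from the partial regularity of the free boundary. We know of no other proof. The recent paper of Liang and Wang \cite{LW}, which describes the minimizers for small and large $c$, quotes the theorem from \cite{CIP}. Among related problems, the first eigenvalue in cones is treated in \cite{Afonso} by concentration-compactness and subsolutions, and periodic semilinear problems in $\R^N$ are treated in \cite{EHR} by free boundary methods and uniform diameter bounds.

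Here we work with functions instead of sets. With $\lambda:=-\Oc/c$, the functional
\[
F(v):=J(v)+\lambda\,|\{v\ne0\}|
\]
is non-negative when $|\{v\neq0\}|\le c$, and its nontrivial zeros in this class are exactly the minimizers of $J$. This follows from an inequality valid for all volumes (Lemma \ref{L:stretch}). Denoting by $(u_n)_n$ a minimizing sequence and by $u$ its weak limit, we apply that inequality to the following functions:
\begin{center}
\begin{tabular}{ll}
$(u_n-u-\eps)^+$ & for existence,\\
$\min\{u,\,k(t-x_N)^+\}$ & for boundedness,\\
the harmonic replacement of $u$ in a ball & for openness,\\
the restriction of $u$ to a component of $\{u>0\}$ & for connectedness.
\end{tabular}
\end{center}
The first choice splits energy and volume at once, without locating the mass that may escape to infinity. The second leads to a single differential inequality in $t$, and requires no pointwise or density estimate, either inside $\Co$ or at its wall. The last two show that continuity of $u$ is easy to obtain and is all the regularity the theorem needs.

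Several ingredients are borrowed. The axial stretching, and its use in comparing energy per unit volume, come from \cite[Lemma 5.1 and proof of Theorem 5.9]{CIP}. In \cite[Sect.~2.1 and Lemmas 2.7--2.8]{LW} the same deformation gives the saturation of the constraint and controls competitors of excess volume. Lemma \ref{L:stretch} collects these observations in one formula. The existence proof follows the scheme of Brezis and Lieb \cite{BL1,BL2}, and its first step is a version of Lieb's translation lemma \cite[Lemma 6]{Lieb} (see also \cite[Lemma 9]{Nahon}). Harmonic replacement and truncation by a barrier are the basic comparisons of Alt and Caffarelli \cite{AC}, and the passage from dyadic averages to continuity is that of Campanato \cite{Camp}. Our differential inequality is modelled on the level set proof of $L^\infty$ bounds (see \cite[Chap.~2]{LU} and \cite[Lemma 2.5]{BV}), with a sliding ramp in place of the constant levels.

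\begin{remark}
The local Lipschitz continuity of $u_{\Omega^*}$ and the regularity of the free boundary are separate results of \cite{CIP}. We neither use nor reprove them.
\end{remark}

Sect.~\ref{S:prelim} lists the standard facts we rely on and derives a Poincar\'e inequality. The stretching inequality is in Sect.~\ref{S:problem} and the existence proof is in Sect.~\ref{S:existence}. In Sect.~\ref{S:properties} we establish the properties of minimizers and deduce Theorem \ref{T:main}.

The following notation is used throughout.
\begin{itemize}
\item Integrals with no domain indicated are over $\Co$, and $\|\cdot\|$ is the norm of $L^2(\Co)$.
\item $v^+:=\max\{v,0\}$, $\partial_N:=\partial/\partial x_N$, and $\chi_E$ is the characteristic function of $E$.
\item $V(v):=|\{v\ne0\}|$ and $X_c:=\{v\in H^1(\Co);\ V(v)\le c\}$.
\item Capacity is the $H^1(\R^N)$-capacity, and ``q.e.'' means outside a set of zero capacity.
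\end{itemize}

\section{Preliminaries on the functional setting}\label{S:prelim}

We use freely the chain rule for truncations of Sobolev functions, and in particular the fact that $\nabla v=0$ a.e. in $\{v=0\}$. If $Q\subset\R^N$ is a bounded Lipschitz domain, the embedding $H^1(Q)\hookrightarrow L^2(Q)$ is compact, and the Sobolev--Poincar\'e inequality
\begin{equation}\label{eq:SP}
\|v-v_Q\|_{L^2(Q)}\le S_Q\|\nabla v\|_{L^{q}(Q)},\qquad q=\frac{2N}{N+2},
\end{equation}
holds for $v\in H^1(Q)$, where $v_Q$ is the mean of $v$ over $Q$.

A set is \emph{quasi-open} if it can be made open by adding open sets of arbitrarily small capacity. The next three facts (see \cite[Sect.~2.1]{BV} or \cite[Chap.~3]{HP}) serve only to pass between sets and functions.
\begin{itemize}
\item[(a)] Each $v\in H^1(\Co)$ has a quasi-continuous representative, unique q.e., with which it is identified. The set $\{v\ne0\}$ is quasi-open.
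\item[(b)] A sequence converging in $H^1(\Co)$ has a subsequence converging q.e. to the same limit.
\item[(c)] Each quasi-open set equals $\{\psi>0\}$, up to zero capacity, for some non-negative $\psi\in H^1(\R^N)$.
\end{itemize}

Set $L:=2c/|\omega|$ and divide the cylinder into the cells $Q_j:=\omega\times\left]jL,(j+1)L\right[$, $j\in\mathbb Z$, each of measure $2c$. For $v\in X_c$ let
\[
\mu(v):=\sup_{j\in\mathbb Z}|\{v\neq0\}\cap Q_j|\le V(v).
\]

\begin{lemma}\label{L:poincare}
There is $K=K(\omega,c)$ such that, for all $v\in X_c$,
\begin{equation}\label{eq:poincare}
\|v\|\le K\mu(v)^{\frac1N}\|\nabla v\|
\qquad\text{and}\qquad
\int|v|\le K\,V(v)^{\frac12}\mu(v)^{\frac1N}\|\nabla v\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=Q_j$. Since $v$ vanishes on at least half of $Q$, the Cauchy--Schwarz inequality gives $|Q|v_Q^2\le\frac12\int_Qv^2$. By \eqref{eq:SP} and H\"older's inequality on $\{v\ne0\}\cap Q$,
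\[
\frac12\int_Qv^2\le\int_Q(v-v_Q)^2\le S_Q^2\,\mu(v)^{\frac2N}\int_Q|\nabla v|^2.
\]
The cells are congruent, so summing over $j$ proves the first inequality. The second follows because $\int|v|\le V(v)^{1/2}\|v\|$.
\end{proof}

Let $\Omega\in\A$. By (b), $H^1_0(\Omega;\Co)$ is a closed subspace of $H^1(\Co)$, and it is contained in $X_c$. By Lemma \ref{L:poincare} and the Riesz theorem, $J$ has a unique minimizer $u_\Omega$ in this space, and
\begin{equation}\label{eq:weak}
\int\nabla u_\Omega\cdot\nabla z=\int z\qquad\forall z\in H^1_0(\Omega;\Co).
\end{equation}
This is the weak form of \eqref{eq:torsion}.

\section{The minimization problem for functions}\label{S:problem}

By (a), $X_c$ is the union of the spaces $H^1_0(\Omega;\Co)$ with $\Omega\in\A$. Hence
\[
\Oc=\inf_{X_c}J.
\]
Lemma \ref{L:poincare} shows that this infimum is finite and that minimizing sequences are bounded in $H^1(\Co)$. The infimum is negative, since $J(\eps v)<0$ if $0\le v\in X_c\setminus\{0\}$ and $\eps>0$ is small. We put
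\[
\lambda:=-\frac{\Oc}{c}>0,\qquad F(v):=J(v)+\lambda V(v),
\]
and we call a function $u$ \emph{optimal} if $u\in X_c$ and $J(u)=\Oc$.

\begin{lemma}\label{L:stretch}
Every $v\in H^1(\Co)$ with $V(v)<\infty$ satisfies
\begin{equation}\label{eq:stretch}
F(v)\ge\frac12\Big(1-\frac{V(v)^2}{c^2}\Big)\|\partial_Nv\|^2.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $F\ge0$ on $X_c$;
\item[(ii)] $u\in X_c$ is optimal if and only if $u\ne0$ and $F(u)\le0$. In that case $V(u)=c$, $F(u)=0$ and $u\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $v\ne0$. Let $s:=V(v)/c$ and $\tilde v(x):=v(x',sx_N)$. Then $V(\tilde v)=c$, so $J(\tilde v)\ge-\lambda c$, and a change of variables gives
\[
-\lambda V(v)\le sJ(\tilde v)=J(v)-\frac{1-s^2}{2}\|\partial_Nv\|^2.
\]
This is \eqref{eq:stretch}, and (i) follows.

If $u$ is optimal, then $u\neq0$ and $F(u)=\lambda(V(u)-c)\le0$. Conversely, let $u\in X_c\setminus\{0\}$ satisfy $F(u)\le0$. A nonzero function in $L^2(\Co)$ cannot be independent of $x_N$, so \eqref{eq:stretch} forces $V(u)=c$ and $F(u)=0$. Thus $J(u)=-\lambda c$ and $u$ is optimal. Finally, $J(u)\le J(|u|)$ means that $\int|u|\le\int u$, whence $u\ge0$.
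\end{proof}

\section{Existence of minimizers}\label{S:existence}

\begin{theorem}\label{T:existence}
There exists an optimal function.
\end{theorem}

\begin{proof}
Take $u_n\in X_c$ with $J(u_n)\to-\lambda c$. Replacing $u_n$ by $|u_n|$, we may assume $u_n\ge0$. The sequence is bounded in $H^1(\Co)$, and $F(u_n)\le J(u_n)+\lambda c=o(1)$.
\medskip

\noindent\textbf{Step 1:} after translations, a subsequence has a nonzero weak limit.
\smallskip

The functions $z_n:=(u_n-\lambda/2)^+\in X_c$ satisfy $\|\nabla z_n\|\le\|\nabla u_n\|$ and
\[
\int z_n\ge\int u_n-\frac{\lambda c}2\ge-J(u_n)-\frac{\lambda c}2\longrightarrow\frac{\lambda c}2>0.
\]
By \eqref{eq:poincare} there is $\delta>0$ such that $\mu(z_n)>\delta$ for large $n$. Translating $u_n$ along the axis, we may therefore assume that $|\{u_n>\lambda/2\}\cap Q_0|>\delta$. By the compact embedding in each cell, a subsequence converges weakly in $H^1(\Co)$ and a.e. to some $u\ge0$, and $\int_{Q_0}u\ge\lambda\delta/2$. Moreover $V(u)\le c$ by Fatou's lemma. Thus $u\in X_c\setminus\{0\}$.
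\medskip

\noindent\textbf{Step 2:} the limit $u$ is optimal.
\smallskip

Fix $\eps>0$ and let $w_n:=(u_n-u-\eps)^+$. Since $0\le w_n\le u_n$, we have $w_n\in X_c$. We examine the three terms of $F$. By weak convergence,
\[
\|\nabla u\|^2+\|\nabla w_n\|^2\le\|\nabla u\|^2+\|\nabla(u_n-u)\|^2=\|\nabla u_n\|^2+o(1).
\]
Integrating $u_n\le u+w_n+\eps$ over $\{u_n>0\}$, we get
\[
\int u+\int w_n\ge\int u_n-\eps c.
\]
Lastly, $V(u_n)-V(w_n)$ is the measure of $\{0<u_n\le u+\eps\}$, and almost every point of $\{u>0\}$ belongs to this set for all large $n$. Fatou's lemma gives
\[
V(u)+V(w_n)\le V(u_n)+o(1).
\]
Since $F(w_n)\ge0$, these three inequalities imply
\[
F(u)\le F(u)+F(w_n)\le F(u_n)+\eps c+o(1)\le\eps c+o(1).
\]
Letting $n\to\infty$ and then $\eps\to0$, we find $F(u)\le0$. By Lemma \ref{L:stretch}(ii), $u$ is optimal.
\end{proof}

\section{Qualitative properties of minimizers}\label{S:properties}

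In the three propositions below, $u$ is an arbitrary optimal function. Recall that $u\ge0$, $V(u)=c$ and $F(u)=0$. We start by bounding $u$ and its support simultaneously.

\begin{proposition}\label{P:bounded}
Let $k:=\sqrt{\lambda/2}$. There is $T>0$ such that $u\le k(T-|x_N|)^+$ a.e. in $\Co$.
\end{proposition}

\begin{proof}
For $t>0$ write $u=v_t+w_t$, where
\[
v_t:=\min\{u,\,k(t-x_N)^+\},\qquad w_t:=\big(u-k(t-x_N)^+\big)^+.
\]
Both functions lie between $0$ and $u$, and their gradients are bounded by $|\nabla u|+k\chi_{\{u>0\}}$, so they belong to $X_c$. Set
\[
g(t):=\int w_t,\qquad a(t):=|\{w_t>0,\ x_N<t\}|,\qquad b(t):=|\{u>0,\ x_N>t\}|.
\]
Then $V(w_t)=a(t)+b(t)$ and $V(v_t)=c-b(t)$. Observe that $a(s)$ is the measure of the set of points $x$ with $x_N<s<x_N+u(x)/k$. For fixed $x$, the numbers $s>t$ satisfying this condition form an interval of length $w_t(x)/k$. Hence, by Tonelli's theorem,
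\[
g(t)=k\int_t^\infty a(s)\,ds.
\]
In particular $g$ is Lipschitz, $g'=-ka$ a.e., and $g(t)\to0$ as $t\to\infty$.
\medskip

\noindent\textbf{Step 1:} for every $t>0$,
\begin{equation}\label{eq:ramp}
\frac14\|\nabla w_t\|^2+\frac\lambda2\,b(t)\le g(t).
\end{equation}

On $\{w_t>0\}$ we have $v_t=k(t-x_N)^+$. Moreover $\int\partial_Nw_t=0$, because $V(w_t)<\infty$ implies that $w_t$ belongs to $W^{1,1}(\R)$ on almost every vertical line. Therefore
\[
\int\nabla v_t\cdot\nabla w_t=-k\int_{\{x_N<t\}}\partial_Nw_t=k\int_{\{u>0,\ x_N>t\}}\partial_Nw_t\ge-\frac14\|\nabla w_t\|^2-k^2b(t).
\]
On the other hand, Lemma \ref{L:stretch}(i) gives
\[
0\ge F(u)-F(v_t)=\frac12\|\nabla w_t\|^2+\int\nabla v_t\cdot\nabla w_t-g(t)+\lambda b(t).
\]
As $k^2=\lambda/2$, \eqref{eq:ramp} follows.
\medskip

\noindent\textbf{Step 2:} $g(T)=0$ for some $T>0$.
\smallskip

By \eqref{eq:poincare} and \eqref{eq:ramp},
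\[
g^2\le K^2(a+b)^{1+\frac2N}\|\nabla w_t\|^2\le4K^2\Big(a+\frac{2g}\lambda\Big)^{1+\frac2N}g.
\]
Thus $g^\theta\le C(a+g)$, where $\theta:=\frac N{N+2}<1$ and $C$ does not depend on $t$. Since $g\to0$, for large $t$ we have $Cg\le\frac12g^\theta$, and so $g^\theta\le2Ca$. If $g$ never vanished, the positive, locally Lipschitz function $g^{1-\theta}$ would satisfy
\[
(g^{1-\theta})'=-(1-\theta)\,k\,a\,g^{-\theta}\le-\frac{(1-\theta)k}{2C}
\]
a.e. on a half-line $\left]t_0,\infty\right[$, which is impossible.
\medskip

We conclude that $u\le k(T-x_N)^+$ a.e. for all large $T$. The same holds for the optimal function $u(x',-x_N)$, and the two bounds together give the statement.
\end{proof}

\begin{proposition}\label{P:continuous}
The function $u$ has a representative which is continuous in $\Co$.
\end{proposition}

\begin{proof}
Let $B=B_r(x)$ be a ball with $\overline B\subset\Co$, and note that $r\le\operatorname{diam}\omega$. Below, $C$ denotes constants independent of $x$ and $r$. Write $u=h+z$, where $z\in H^1_0(B)$ is extended by zero and $h$ is harmonic in $B$. Then
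\[
\|\nabla u\|^2=\|\nabla h\|^2+\|\nabla z\|^2,\qquad V(h)\le c+|B|.
\]
Applying \eqref{eq:stretch} to $h$, we obtain
\[
J(h)\ge-\lambda(c+|B|)-\frac12\Big(\frac{(c+|B|)^2}{c^2}-1\Big)\|\nabla u\|^2\ge J(u)-C|B|.
\]
The Poincar\'e inequality in $H^1_0(B)$ gives $\int|z|\le2r|B|^{1/2}\|\nabla z\|$, so that
\[
\frac12\|\nabla z\|^2=J(u)-J(h)+\int z\le C|B|+\frac14\|\nabla z\|^2+4r^2|B|.
\]
Hence $\|\nabla z\|^2\le C|B|$, and then $\int|z|\le Cr|B|$.

Let $M_r(x)$ be the mean of $u$ over $B_r(x)$. The harmonic function $h$ has the same mean over $B_r(x)$ and $B_{r/2}(x)$, and therefore
\[
|M_r(x)-M_{r/2}(x)|\le\frac{1+2^N}{|B|}\int|z|\le Cr.
\]
It follows that the continuous functions $M_{2^{-n}}$ converge uniformly on compact subsets of $\Co$. By Lebesgue's differentiation theorem, their limit equals $u$ a.e.
\end{proof}

From now on $u$ denotes the continuous representative. This agrees with the convention in (a), and makes $\{u>0\}$ an open set.

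\begin{proposition}\label{P:connected}
The set $\{u>0\}$ is connected.
\end{proposition}

\begin{proof}
Let $W$ be a component of $\{u>0\}$ and let $\eps>0$. The function $\chi_W(u-\eps)^+$ equals $(u-\eps)^+$ near each point of $W$. It vanishes near every other point of $\Co$, since such a point lies in another component or in the open set $\{u<\eps\}$. So this function belongs to $H^1(\Co)$, with gradient $\chi_{W\cap\{u>\eps\}}\nabla u$. Letting $\eps\to0$, we see that $\chi_Wu\in H^1(\Co)$, with gradient $\chi_W\nabla u$. Consequently
\[
F(\chi_Wu)+F(u-\chi_Wu)=F(u)=0.
\]
Both terms are non-negative by Lemma \ref{L:stretch}(i), so $F(\chi_Wu)=0$. Lemma \ref{L:stretch}(ii) now gives $|W|=c$. Since $|\{u>0\}|=c$, there is only one component.
\end{proof}

It remains to return from functions to sets.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $u$ be the optimal function provided by Theorem \ref{T:existence}. By Lemma \ref{L:stretch}(ii) and Propositions \ref{P:bounded}--\ref{P:connected}, $\Omega^*:=\{u>0\}$ is a bounded, connected open set of measure $c$. As $u\in H^1_0(\Omega^*;\Co)$, we have $\E(\Omega^*;\Co)\le J(u)=\Oc$. Thus $\Omega^*$ is a minimizer.

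Now let $\Omega\in\A$ be any minimizer. Then $u_\Omega$ is optimal, so $U:=\{u_\Omega>0\}$ is in the same way a bounded, connected open minimizer of measure $c$. We must check that $\Omega=U$ up to zero capacity. This is a general property of torsion functions \cite[Proposition 2.8(e)]{BV}, and it has a quick proof in our case.

The set $U\setminus\Omega$ has zero capacity by the definition of $H^1_0(\Omega;\Co)$. Since $|\Omega|\le c=|U|$, it follows that $|\Omega\setminus U|=0$. Choose $\psi$ for $\Omega$ as in (c), and test \eqref{eq:weak} with $z_n:=(\psi-nu_\Omega)^+\in H^1_0(\Omega;\Co)$. We get
\[
\|\nabla z_n\|^2=\int\nabla\psi\cdot\nabla z_n-n\int z_n\le\|\nabla\psi\|_{L^2(\{z_n>0\})}\|\nabla z_n\|.
\]
Up to a null set, the sets $\{z_n>0\}$ decrease to $\Omega\setminus U$, so $\|\nabla z_n\|\to0$. By Lemma \ref{L:poincare} and (b), a subsequence of $(z_n)_n$ tends to zero q.e. But $z_n=\psi>0$ q.e. in $\Omega\setminus U$ for every $n$. Hence $\Omega\setminus U$ has zero capacity.
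\end{proof}

\end{document}
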